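\documentclass[a4paper,UKenglish,cleveref,autoref,thm-restate]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{amssymb,amsmath}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\per}{\mathsf{per}}
\newcommand{\LCP}{\mathsf{LCP}}
\newcommand{\IPM}{\mathsf{IPM}}
\newcommand{\Left}{\mathsf{Left}}
\newcommand{\Right}{\mathsf{Right}}
\newcommand{\Seed}{\mathsf{Seed}}
\newcommand{\Tri}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\def\dd{\mathinner{.\,.}}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\defproblem}[3]{\vspace{2mm}\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Output:} #3\end{minipage}}\vspace{2mm}}

\title{Computing All Seeds of a String in Sublinear Time}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Pattern matching}
\keywords{seed, quasiperiodicity, packed string, grammar compression}

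\begin{document}
\maketitle

\begin{abstract}
We show that the seeds of a packed string of length $n$ over an alphabet of size $\sigma$ can be computed deterministically in optimal $\Oh(n/\log_\sigma n)$ time. A seed is a substring whose occurrences cover the string when they are allowed to overhang its ends. Our algorithm returns the number of seeds, a shortest seed, and a data structure for random access to the sorted list of all seeds. The best previous bound was $\Oh(n)$ [Kociumaka et al., SODA 2012], and sublinear time was known only for the more restrictive notion of covers [Radoszewski and Zuba, SPIRE 2024].

Our approach resembles the way in which Charalampopoulos et al.\ [MFCS 2025] count squares in packed strings, by gathering long repetitions into few regular families and merging the families of equal type. For seeds, the families describe the candidates that fail. Viewing fragments as points of the plane, we prove that the gaps between occurrences of all candidates of length $\Theta(k)$ are captured by $\Oh(n/k)$ homothetic triangles. Periodic seeds form a constant number of pyramids per length scale, and one layer of each pyramid determines the others. The same description gives the shortest seeds of all prefixes in $\Oh(n\log n)$ time, improving on $\Oh(n^2)$ [Christou et al., TCS 2013], and a shortest seed of a grammar-compressed string in polynomial time.
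\end{abstract}

\section{Introduction}
We study the problem of finding the seeds of a string. A string $S$ is a \emph{cover} of a string $T$ if every position of $T$ lies in an occurrence of $S$. A substring $S$ of $T$ is a \emph{seed} of $T$ if it is a cover of some string that contains $T$. Seeds generalize both periods and covers: the copies of $S$ may overlap, and the first and the last copy may be incomplete.

A shortest cover of a length-$n$ string can be found in $\Oh(n)$ time~\cite{AFI}, even for all prefixes at once~\cite{Bre}. Seeds have proved harder. Every cover is a border, whereas a seed need not be a prefix or a suffix, and there can be $\Theta(n^2)$ of them. Iliopoulos, Moore, and Park~\cite{IMP} introduced seeds and computed a representation of all of them in $\Oh(n\log n)$ time. Whether linear time suffices was a long-standing question (see~\cite{Smyth}), answered for integer alphabets by Kociumaka, Kubica, Radoszewski, Rytter, and Wale\'n~\cite{Seeds}. For the shortest seeds of all prefixes, the best bound that we know of is $\Oh(n^2)$, due to Christou et al.~\cite{Revisited}.

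Linear time need not be optimal on a word RAM with $\Theta(\log n)$-bit words. A string over $[0\dd\sigma)$ fits in $\Oh(n/\log_\sigma n)$ words, and is then called \emph{packed}. Time proportional to this size is achievable for pattern matching~\cite{BenKiki}, for building structures for longest common extensions~\cite{KK} and internal pattern matching~\cite{IPM}, for the longest palindrome~\cite{Pal}, and for counting distinct squares~\cite{Squares}. Radoszewski and Zuba~\cite{RZ} achieved it for covers and left the case of seeds open. We consider that question in the following form.

\defproblem{Packed Seeds}{A packed string $T\in[0\dd\sigma)^n$, where $2\le\sigma\le n^{\Oh(1)}$.}{The number of distinct seeds of $T$ and a shortest seed of $T$.}

\begin{example}\label{ex:many}
Let $T=\mathtt{a}^h\mathtt{ba}^h\mathtt{ba}^h\mathtt{ba}^h$. For $x,y\in[0\dd h]$, the string $\mathtt{a}^x\mathtt{ba}^y$ is a seed of $T$ exactly when $x+y\ge h$. Thus $T$ has $\Theta(n^2)$ seeds, and the pairs $(x,y)$ that fail form a triangle.
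\end{example}

\begin{restatable}{theorem}{mainthm}\label{thm:main}
\textsc{Packed Seeds} can be solved deterministically in $\Oh(n/\log_\sigma n)$ time. Within the same time and space, one can build a data structure that
\begin{itemize}
\item counts the seeds of length at most a given $m$ in $\Oh(\log n)$ time,
\item decides whether a given fragment of $T$ is a seed in $\Oh(\log n)$ time, and
\item returns the $r$-th seed, for a given $r$, in $\Oh(\log^2 n)$ time.
\end{itemize}
Seeds are returned as fragments. They are ordered by length and then by leftmost occurrence.
\end{restatable}

The construction time is optimal. The string $\mathtt{a}^n$ has a seed of length one and loses it when any letter is changed, so every input word has to be read.

Our description of seeds has two further consequences (\cref{sec:further}). The shortest seeds of all prefixes can be computed in $\Oh(n\log n)$ time, and a shortest seed of a string given by a grammar can be computed in time polynomial in the size of the grammar.

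\subparagraph*{Other related work.}
Berkman, Iliopoulos, and Park~\cite{BIP} gave a parallel algorithm for seeds. Periods and covers of grammar-compressed strings are computable in polynomial time~\cite{Lif,Reg}; we are not aware of an earlier result of this kind for seeds. Recent work on packed strings also treats shortest unique substrings~\cite{SUS} and suffixient arrays~\cite{Suffixient}.

\subsection*{Technical Overview}
Our approach resembles the algorithm of Charalampopoulos, Mohamed, Radoszewski, Rytter, Wale\'n, and Zuba~\cite{Squares} for counting squares. It handles short squares by tabulation. Runs with period $\Theta(k)$ may be too numerous to list, but they fall into $\Oh(n/k)$ regular families, called pyramids, which are found from occurrences of anchor fragments as in~\cite{Amir}. A family is described by a few integers, measured from a reference position. That position only has to be chosen consistently, so the expensive Lyndon position can be avoided. Families of equal type are then merged and counted in batches.

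We follow the same split into short and long cases for seeds. One square is certified by one place in the text, whereas a seed has to work everywhere. We therefore form families of \emph{failures}. The candidates of length $\Theta(k)$ lie in a prefix of length $\Oh(k)$, and a constant number of anchors serve as reference positions for all of them. A candidate fails at a place in the text if each nearby occurrence of its anchor is too far away, mismatches on the left, or mismatches on the right. These are inequalities in three fixed directions, so each place excludes $\Oh(1)$ homothetic triangles. After merging triangles of equal type, only $\Oh(\min(n/k,k^3))=\Oh(n^{3/4})$ remain.

There are two obstacles. First, a periodic anchor may have many more than $n/k$ occurrences. Here we use an analogue of the pyramids of~\cite{Squares}. Appending one period to a periodic seed gives another seed, except near a constant number of lengths.

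\begin{example}
The string $((\mathtt{ab})^h\mathtt{a})^3$ consists of three neighboring runs with period $2$. Its seeds include $\mathtt{aba},(\mathtt{ab})^2\mathtt{a},\ldots,(\mathtt{ab})^h\mathtt{a}$. The sequence stops when it reaches the length of the runs.
\end{example}

Second, the overhangs at the ends of $T$ depend on the periods of all prefixes and suffixes. They bound the set of seeds by two curves that can have $\Omega(n)$ corners. We compute these curves in packed form and count the uncovered points between them, processing $\Theta(\log_\sigma n)$ lengths at a time.

\section{Preliminaries}
Positions are numbered from $0$, and $T[i\dd j)$ is the fragment of $T$ that occupies positions $i,\ldots,j-1$. An integer $p\in[1\dd |S|]$ is a \emph{period} of $S$ if $S[0\dd |S|-p)=S[p\dd |S|)$. The smallest one is denoted by $\per(S)$, and $S$ is \emph{periodic} if $\per(S)\le|S|/2$. By the periodicity lemma~\cite{FW}, periods $p,q$ with $p+q\le|S|$ imply the period $\gcd(p,q)$. A \emph{run with period $p$} is a periodic fragment with smallest period $p$ that cannot be extended in either direction without losing this period. Two distinct runs with period $p$ share fewer than $p$ positions.

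\begin{fact}[\cite{KK,IPM}]\label{fact:queries}
After deterministic $\Oh(n/\log_\sigma n)$-time preprocessing of a packed string $T$, the following \emph{basic queries} on its fragments $X,Y$ take $\Oh(1)$ time:
\begin{itemize}
\item the length $\LCP(X,Y)$ of their longest common prefix, and that of their longest common suffix;
\item $\IPM(X,Y)$, for $|Y|<2|X|$: the occurrences of $X$ in $Y$, as one arithmetic progression;
\item whether $X$ is periodic and, if so, the value $\per(X)$.
\end{itemize}
Moreover, $\per(X)$ can be computed for any fragment $X$ in $\Oh(\log n)$ time.
\end{fact}

We fix a sufficiently small constant $\varepsilon>0$ and let $\tau$ be the largest power of two not exceeding $\max(1,\varepsilon\log_\sigma n)$. Our target time is $\Oh(n/\tau)$. We assume that $n$ exceeds a suitable constant.

An integer $x$ is an \emph{extended occurrence} of $S$ if $S[r]=T[x+r]$ for all $r\in[0\dd|S|)$ with $0\le x+r<n$. It is an \emph{occurrence} if also $0\le x\le n-|S|$. A substring of $T$ cannot overhang both ends at once, so it is a seed exactly when its extended occurrences cover $T$. All $x\le-|S|$ and all $x\ge n$ are extended occurrences, which gives the following reformulation.

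\begin{observation}\label{obs:window}
A length-$m$ substring of $T$ is a seed if and only if every interval of $m$ consecutive integers contains one of its extended occurrences.
\end{observation}

For $s,m\in[1\dd n]$, let
\[E(s)=s+\LCP(T,T[s\dd n)),\qquad \Left(m)=\max_{1\le s\le m}E(s).\]
Then $\per(T[0\dd j))\le m$ if and only if $j\le\Left(m)$. We define $\Right$ in the same way for the reverse of $T$, so $\per(T[x\dd n))\le m$ if and only if $x\ge n-\Right(m)$.

We identify $T[i\dd j)$ with the \emph{point} $(i,j)$ and always write $m=j-i$ for its length. A \emph{seed point} is the leftmost occurrence of a seed, so seed points correspond bijectively to seeds. The next lemma is a form of the standard criterion for seeds (see~\cite{Revisited,Seeds}).

\begin{lemma}\label{lem:criterion}
Let $T[i\dd j)$ be the leftmost occurrence of $S$. Then $S$ is a seed if and only if
\begin{enumerate}[(a)]
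\item $j\le\Left(m)$, and
\item for every occurrence $x$ of $S$, either $S$ has an occurrence in $(x\dd x+m]$ or $x\ge n-\Right(m)$.
\end{enumerate}
Moreover, every seed point satisfies $i<m$.
\end{lemma}
\begin{proof}
($\Rightarrow$) By \cref{obs:window}, $i-s$ is an extended occurrence for some $s\in[1\dd m]$. It is negative, as $i$ is leftmost. Hence $i<m$, and $s$ is a period of $T[0\dd j)$. Similarly, each occurrence $x$ is followed by an extended occurrence $x+s$ with $s\in[1\dd m]$. If the latter is not an occurrence, then $s$ is a period of $T[x\dd n)$.

($\Leftarrow$) If $s\le m$ is a period of $T[0\dd j)$, then $i-s,i-2s,\ldots$ are extended occurrences. By (b), steps of length at most $m$ lead from $i$, through occurrences, to an occurrence $x$ such that $T[x\dd n)$ has a period $s'\le m$. Then $x+s',x+2s',\ldots$ are extended occurrences, and \cref{obs:window} applies.
\end{proof}

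A \emph{region} is the set of points obtained by restricting each of $i$, $j$, and $m$ to an interval. We discard empty regions whenever they arise.

\section{Pyramids of Seeds}
A seed is \emph{short} if its length is below $4\tau$, and \emph{long} otherwise. A \emph{scale} is a power of two $k$ with $\tau\le k\le n/4$. The \emph{candidates} at scale $k$ are the points with
\[0\le i<8k,\qquad 4k\le m<8k,\qquad j\le n.\]
They satisfy $j<16k$. By \cref{lem:criterion}, the point of each long seed is a candidate at exactly one scale. We fix a scale $k$ in this section and the next.

\begin{definition}[Anchor]
Let $H$ be a region of candidates, and let $K$ be a fragment of length at least $2k$ that is contained in all of them.
\begin{itemize}
\item $K$ is a \emph{sparse anchor} of $H$ if $\per(K)>k$.
\item $K$ is a \emph{periodic anchor} of $H$ if $p=\per(K)\le k$, and every candidate in $H$ has period $p$ and extends $K$ by at most $2p$ positions on each side.
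\end{itemize}
A region given with an anchor of either kind is called \emph{anchored}.
\end{definition}

Let $|K|\ge2k$ and $p=\per(K)$. If $p\le k$, a \emph{chain} of $K$ is a maximal progression of occurrences of $K$ with difference $p$. If $p>k$, each occurrence is a chain by itself.

\begin{lemma}\label{lem:chains}
Chains of $K$ do not interleave, and occurrences from different chains are more than $k$ apart. All chains can be listed from left to right in $\Oh(n/k)$ time.
\end{lemma}
\begin{proof}
If two occurrences are at distance $q\le k$, then $q$ is a period of $K$. Thus $p\le k$, and $p$ divides $q$ by the periodicity lemma. The union of the two occurrences has period $p$, so they belong to one chain. This proves the first statement. We find the occurrences in each block of $k$ starting positions with one $\IPM$ query. Each answer lies within one chain, and we join consecutive answers that are at most $k$ apart.
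\end{proof}

\begin{lemma}\label{lem:split}
With $\Oh(1)$ basic queries, we can partition the candidates into $\Oh(1)$ regions of two kinds:
\begin{enumerate}[(a)]
\item regions with a sparse anchor;
\item regions whose candidates all contain a fixed fragment $A$, with $|A|=2k$ and $\per(A)\le k$, and lie within the run with period $\per(A)$ that extends $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $a\in\{0,k,\ldots,8k\}$, the candidates with $a-k<i\le a$ contain $A=T[a\dd a+2k)$. If $\per(A)>k$, then $A$ is a sparse anchor. Otherwise, let $p=\per(A)$ and let $T[u\dd v)$ be the run with period $p$ that extends $A$. The candidates with $u\le i$ and $j\le v$ form a region of kind (b).

The candidates with $i<u$ contain $K=T[u-1\dd a+2k)$. Suppose that $K$ has a period $q\le k$. The periodicity lemma for $A$ shows that $p$ divides $q$. Then $T[u-1]=T[u-1+q]=T[u-1+p]$, contrary to the maximality of the run. So $K$ is a sparse anchor. By the symmetric argument, $T[a\dd v+1)$ is a sparse anchor of the candidates with $i\ge u$ and $j>v$.
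\end{proof}

A region of kind (b) can be cut into $\Oh(k/p)$ anchored regions, but we cannot afford to process each of them. We show that almost all of them repeat their predecessor.

\begin{definition}[Pyramid]
A \emph{pyramid} is a triple $(H,p,h)$ that consists of an anchored region $H$, called its \emph{base}, and positive integers $p,h$. If $h>1$, the lengths of the points of $H$ must lie in an interval of $p$ integers. The pyramid \emph{generates} the points $(i,j+tp)$, where $(i,j)\in H$ is a seed point and $t\in[0\dd h)$.
\end{definition}

\begin{lemma}\label{lem:pyramids}
In $\Oh(n/k)$ time, we can compute $\Oh(1)$ pyramids that generate exactly the seed points at scale $k$, each of them once.
\end{lemma}
\begin{proof}
We apply \cref{lem:split}. A region $H$ of kind (a) gives the pyramid $(H,1,1)$. Consider a region $H$ of kind (b), with $p=\per(A)$ and run $F=T[u\dd v)$. A leftmost occurrence in $H$ satisfies $i<u+p$, so we add this constraint to $H$.

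Let $\F$ be the set of runs with period $p$ that contain an occurrence of $A$. We obtain it in $\Oh(n/k)$ time by extending the chains of $A$. Every occurrence of a candidate from $H$ lies in a run from $\F$. Call such a run \emph{inner} if it lies within $T[8k\dd n-8k)$. The runs in $\F$ have length at least $2k$ and overlap in fewer than $k$ positions, so only $\Oh(1)$ of them are not inner.

\textbf{Inner runs bound the length.}
Let $S$ be a seed from $H$ and let $G$ be an inner run. The $p$-th position of $G$ is covered by an extended occurrence of $S$, which is an occurrence because $|S|<8k$. It lies in a run $G'\in\F$. If $G'\ne G$, then $G'$ passes one of the ends of $G$. Since $|G|\ge2p$, the two runs would share at least $p$ positions, which is impossible. Hence $|S|\le|G|$. Let $\mu$ be the minimum length of an inner run, or $\infty$ if there is none. We may restrict $H$ to the lengths in $M=[4k\dd\min(8k,\mu+1))$.

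\textbf{Layers.}
For $m_t=4k+tp\in M$, the \emph{layer} $H_t$ consists of the points of $H$ with $m\in[m_t\dd m_t+p)$. If $H_t$ is non-empty, then $T[u+p\dd u+m_t)$ is a periodic anchor of $H_t$. Indeed, this fragment lies in $F$ and has length at least $3k$, and each point of $H_t$ extends it by at most $p$ positions on the left and fewer than $2p$ on the right.

Call $t$ \emph{regular} if $[m_t\dd m_t+2p)\subseteq M$ and no run in $\F$ has length in $[m_t\dd m_t+3p)$. Each run that is not inner makes at most three indices irregular. The inner runs and the upper end of $M$ affect only the last three indices. So there are $\Oh(1)$ irregular indices, and we can find them in $\Oh(n/k)$ time.

\textbf{Consecutive layers.}
We claim that, for regular $t$, the map $(i,j)\mapsto(i,j+p)$ is a bijection between the seed points of $H_t$ and those of $H_{t+1}$. Let $(i,j)\in H_t$ and $S=T[i\dd j)$. Every run in $\F$ that contains an occurrence of $S$ has length at least $m_t+3p>m+2p$. For the run $F$, this gives $j+p\le v$, because $i<u+p$. Thus the map sends $H_t$ into $H_{t+1}$, and it is clearly onto.

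Let $S'=T[i\dd j+p)$. The string $S$ is a prefix and a suffix of $S'$ and covers it. Hence, if $S'$ is a seed, so is $S$. By the length bound above, a run in $\F$ that contains $S$ contains a progression of at least two occurrences of $S$ with difference $p$. Therefore every occurrence of $S$ lies in an occurrence of $S'$, and the leftmost occurrences of $S$ and $S'$ start at the same position. A copy of $S$ that overhangs an end of $T$ can be extended outwards to a copy of $S'$. So if $S$ is a seed, then $S'$ is a seed too. This proves the claim.

We cut the sequence of layers after each irregular index. A resulting group $H_t,\ldots,H_{t+h-1}$ gives the pyramid $(H_t,p,h)$.
\end{proof}

\section{Computing a Representation of All Long Seeds}
We now describe the seed points of a region $H$ with anchor $K=T[\alpha\dd\beta)$. A \emph{shift} is an integer $d$ such that $K$ occurs at $\alpha+d$. Shifts inherit the partition into chains. A shift $d$ is \emph{active} for $(i,j)\in H$ if $T[i\dd j)$ occurs at $i+d$. Every occurrence of a candidate arises in this way.

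Let $[x_d\dd y_d)$ be the maximal interval containing $[\alpha\dd\beta)$ such that $T[x_d\dd y_d)=T[x_d+d\dd y_d+d)$. Two basic queries compute it, and
\begin{equation}\label{eq:active}
d\text{ is active for }(i,j)\iff i\ge x_d\ \text{ and }\ j\le y_d.
\end{equation}
Let $C$ consist of the last three shifts of each chain, and let $D$ consist of the first three and the last three. Chains with fewer than three shifts are included entirely. By \cref{lem:chains}, these sets are computed in $\Oh(n/k)$ time and have $\Oh(1)$ elements in any interval of length $k$.

\begin{lemma}\label{lem:shifts}
The following hold for every point of $H$.
\begin{enumerate}[(a)]
\item The smallest active shift belongs to $D$.
\item If $d\notin C$ is active, then some shift in $(d\dd d+m]$ is active.
\item If $d\in C$, then the smallest active shift greater than $d$, if it exists, belongs to $D$.
\end{enumerate}
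\end{lemma}
\begin{proof}
For a sparse anchor, $C$ and $D$ contain all shifts. Let $K$ be a periodic anchor with $p=\per(K)$, and let $d$ be active. Consider the union of the occurrence $T[i+d\dd j+d)$ and all occurrences of $K$ in the chain of $d$. This union has period $p$. Recall that the candidate extends $K$ by at most $2p$ positions on each side. If $d$ has three successors in its chain, then the occurrence moved right by $p$ stays within the union, so $d+p$ is active. This proves (b).

Likewise, $d-p$ is active if $d$ has three predecessors. So the first active shift of any chain is in $D$, which proves (a). The shift in (c) either follows $d$ in its chain, and then lies in $C$, or is the first active shift of a later chain.
\end{proof}

\begin{definition}[Triangles and cells]
The \emph{triangle} of \emph{type} $(x,y,g)$ is the set
\[\Delta(x,y,g)=\{(i,j)\,:\, i<x,\ j>y,\ j-i<g\}.\]
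A point is \emph{free} with respect to a set of triangles if it lies in none of them. A \emph{cell} is a pair $(G,d)$, where $G$ is a region and $d$ is an integer or $\infty$. A point $(i,j)$ is \emph{admissible} for this cell if
\[(i,j)\in G,\qquad j\le\Left(m),\qquad i+d\ge n-\Right(m).\]
\end{definition}

\begin{lemma}\label{lem:cells}
Given an anchored region $H$, in $\Oh(n/k)$ time we can compute a list $\Tri$ of $\Oh(n/k)$ triangles and $\Oh(1)$ cells whose regions are disjoint subsets of $H$, such that a point of $H$ is a seed point if and only if it is free and admissible for one of the cells.
\end{lemma}
\begin{proof}
For $d\in C$, say that $(i,j)\in H$ is \emph{stuck at $d$} if $T[i\dd j)$ has no occurrence in $(i+d\dd i+d+m]$. We do not require $d$ to be active. By \eqref{eq:active} and \cref{lem:shifts}(c), being stuck at $d$ is equivalent to
\begin{equation}\label{eq:stuck}
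\bigwedge_{d'\in D\cap(d\dd d+8k)}\bigl(i<x_{d'}\ \vee\ j>y_{d'}\ \vee\ m<d'-d\bigr).
\end{equation}
This formula has $\Oh(1)$ clauses. Its disjunctive normal form describes a union of $\Oh(1)$ triangles, where we allow infinite parameters.

Call a non-negative shift $d\in C$ \emph{middle} if $d+24k\le n$, and \emph{final} otherwise. The list $\Tri$ consists of the triangles of all middle shifts.

There are $\Oh(1)$ final shifts. There are also $\Oh(1)$ negative shifts in $D$, since $\alpha<16k$. We cut $H$ along all inequalities that appear in \eqref{eq:active} for these two kinds of shifts, and in \eqref{eq:stuck} for the final shifts. This gives $\Oh(1)$ regions, on each of which all these conditions are constant. We discard the regions in which a negative shift from $D$ is active. By \cref{lem:shifts}(a), the points that remain are exactly the leftmost occurrences in $H$. Each remaining region $G$ gives a cell $(G,d_G)$. Here $d_G$ is the smallest final shift that is active on $G$ and at which the points of $G$ are stuck, or $\infty$ if there is none.

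($\Rightarrow$) Let $(i,j)\in G$ be a seed point and let $d$ be a middle shift. By \cref{obs:window}, the interval $(i+d\dd i+d+m]$ contains an extended occurrence. It is an occurrence, since $i+d\ge0$ and $i+d+2m<d+24k\le n$. Thus the point is free. It is admissible by \cref{lem:criterion}, where we take $x=i+d_G$ if $d_G$ is finite.

($\Leftarrow$) Let $(i,j)\in G$ be free and admissible. We only need to verify condition (b) of \cref{lem:criterion} for each active shift $d$, which is necessarily non-negative. For $d\notin C$, it follows from \cref{lem:shifts}(b). For $d\in C$, it holds if the point is not stuck at $d$. If the point is stuck at $d$, then $d$ is final, because the point is free. Hence $d\ge d_G$ and $i+d\ge n-\Right(m)$.
\end{proof}

The type of a triangle is expressed in the coordinates of the candidates, so it does not record which part of the text produced it. This lets us merge triangles from distant places, in the way that pyramids of runs are grouped by type in~\cite{Squares}.

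\begin{proposition}\label{prp:repr}
In $\Oh(n/k+\sqrt n)$ time, we can compute the pyramids of \cref{lem:pyramids} and, for each base, the cells and triangles of \cref{lem:cells}, so that all types belong to $[0\dd16k]^3$ and the number of triangles is $\Oh(\min(n/k,k^3))=\Oh(n^{3/4})$.
\end{proposition}
\begin{proof}
Clipping the parameters of a triangle to $[0\dd16k]$ does not change which candidates it contains. We then radix sort the types in base $\lceil\sqrt n\rceil$ and remove duplicates.
\end{proof}

\section{Periods of Prefixes via Tabulation}
To test admissibility in batches, we need packed versions of $\Left$ and $\Right$. A \emph{block} is an interval $[b\dd b+\tau)$, where $b$ is a multiple of $\tau$.

\begin{definition}[Tame function]
An integer function $f$ on an interval is \emph{$c$-tame} if, within each block, its domain splits into at most $c$ intervals, called \emph{pieces}, such that the variation $\sum|f(m+1)-f(m)|$ within each piece is at most $c\tau$.
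\end{definition}

We store a piece as its endpoints, its first value, and an $\Oh(c\tau)$-bit \emph{code} that lists the consecutive differences in signed unary. Constant functions and the identity are $1$-tame.

\begin{lemma}\label{lem:tame}
Let $c$ be a constant and let $\varepsilon$ be small enough in terms of $c$. After $\Oh(\sqrt n)$-time preprocessing, the following operations on pieces of $c$-tame functions take $\Oh(1)$ time: restriction to a subinterval, summation of all values, and the pointwise sum, difference, minimum, and maximum of two pieces with the same domain. The pointwise operations turn $c$-tame functions into $2c$-tame functions.
\end{lemma}
\begin{proof}
The variation of the result of a pointwise operation is at most the sum of the variations of its arguments. For the minimum and the maximum, if the first values differ by more than $2c\tau$, then one piece dominates the other. In every other case, up to $\Oh(1)$ arithmetic operations on the first values, the answer depends only on the codes and on $\Oh(1)$ integers of magnitude $\Oh(c\tau)$. All such answers can be tabulated in $2^{\Oh(c\tau)}=\Oh(\sqrt n)$ time.
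\end{proof}

We only ever compose a bounded number of these operations. Hence $c$ stays below an absolute constant, and we simply say \emph{tame}.

\begin{lemma}\label{lem:progressions}
Let $1\le\ell\le n/2$ and let $B\subseteq[1\dd n]$ be an interval of at most $\ell$ integers. The set
\[\{(s,E(s))\,:\,s\in B\text{ is an occurrence of }T[0\dd2\ell)\}\]
is a union of at most three arithmetic progressions, each with a difference of the form $(\pi,\pi)$ or $(\pi,0)$. They can be computed with $\Oh(1)$ basic queries.
\end{lemma}
\begin{proof}
One $\IPM$ query gives the occurrences as a progression. If there is at most one, we compute its value of $E$ directly. Otherwise, the difference $\pi<\ell$ is a period of $T[0\dd2\ell)$ and of the union of the occurrences. Let $e=E(\pi)$, which is the length of the longest prefix of $T$ with period $\pi$. Extend the union to the right for as long as it keeps period $\pi$, and let $v$ be the position just after its end.

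For each of the occurrences $s$, the strings $T$ and $T[s\dd n)$ begin with the same $\pi$ letters, and they keep period $\pi$ for exactly $e$ and $v-s$ letters, respectively. So $E(s)=s+e$ if $s+e<v$, and $E(s)=v$ if $s+e>v$. The remaining case $s=v-e$ takes one $\LCP$ query.
\end{proof}

\begin{lemma}\label{lem:left}
The functions $\Left$ and $\Right$ are tame and can be computed in $\Oh(n/\tau)$ time.
\end{lemma}
\begin{proof}
A packed string can be reversed in $\Oh(n/\tau)$ time by table lookups, so it suffices to consider $\Left$. Let $E_0(s)=\min(E(s),s+2\tau)$. Then $E(s)=E_0(s)$ unless $s$ is an occurrence of $T[0\dd2\tau)$. We process the blocks from left to right. Let $B$ be the part of a block within $[1\dd n]$, and let $b=\min B$. On $B$, the function $\Left$ is the maximum of the following functions.
\begin{itemize}
\item The constant $\Left(b-1)$, or $0$ if $b=1$.
\item The function $m\mapsto\max_{b\le s\le m}E_0(s)$. It is non-decreasing, with values in $[b\dd b+3\tau]$. After subtracting $b$, it depends only on $T[b\dd b+3\tau)$ and on the fixed string $T[0\dd2\tau)$. For $\tau>1$, we read it from a table built in $\sigma^{\Oh(\tau)}=\Oh(\sqrt n)$ time. For $\tau=1$, and for the $\Oh(1)$ blocks at the ends of $T$, we compute it directly.
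\item For each progression given by \cref{lem:progressions} with $\ell=\tau$, the function that maps $m$ to the largest $E(s)$ over its elements with $s\le m$, or to $0$ if there is none. It consists of a zero piece and a non-decreasing piece of variation below $\tau$. The code of the latter depends on $\Oh(1)$ integers in $[0\dd\tau]$, so it can be tabulated.
\end{itemize}
By \cref{lem:tame}, the maximum of these at most five functions is tame and is computed in $\Oh(1)$ time.
\end{proof}

\section{Counting Seeds}
\subsection{Counting Short Seeds}
\begin{lemma}\label{lem:short}
All short seeds can be listed in $\Oh(n/\tau)$ time.
\end{lemma}
\begin{proof}
By \cref{lem:criterion}, it suffices to test the $\Oh(\tau^2)$ distinct strings $T[i\dd i+m)$ with $i<m<4\tau$. Whether the extended occurrences of such a string cover a block $[b\dd b+\tau)$ depends only on the context $T[b-4\tau\dd b+5\tau)$. We test the $\Oh(1)$ blocks with incomplete contexts directly. If $\tau=1$, we do the same for all blocks, in $\Oh(n)$ time. Otherwise, we mark the contexts that occur in $T$ in a table of size $\sigma^{\Oh(\tau)}=\Oh(\sqrt n)$, in $\Oh(1)$ time per block. Each marked context is then tested against all the strings in $\tau^{\Oh(1)}$ time.
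\end{proof}

\subsection{Counting Long Seeds}
Fix a scale $k$ and a set $\Tri$ of triangles with types in $[0\dd16k]^3$, and let $N=|\Tri|+2$. For $m\in[4k\dd8k)$, $i\in[0\dd8k)$, and $z\in[0\dd8k]$, define
\begin{align*}
Y_m(i)&=\min\bigl(\{y\,:\,\Delta(x,y,g)\in\Tri,\ x>i,\ g>m\}\cup\{16k\}\bigr),\\
\Phi_m(z)&=|\{i\in[0\dd z)\,:\,i+m\le Y_m(i)\}|.
\end{align*}
The function $Y_m$ is non-decreasing, and $(i,i+m)$ is free exactly when $i+m\le Y_m(i)$. So $\Phi_m(z)$ counts the free points of length $m$ that start before $z$. A union of homothetic triangles is known to have linear complexity~\cite{Kedem}. We use a direct sweep that reflects this.

\begin{lemma}\label{lem:sweep}
After $\Oh(N\log N)$-time preprocessing, any value $\Phi_m(z)$ can be computed in $\Oh(\log N)$ time.
\end{lemma}
\begin{proof}
We let $m$ decrease and represent $Y_m$ by \emph{steps}, that is, intervals $[s\dd e)$ on which it has a constant value $y$. Such a step contains
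\[\min\bigl(e-s,\ \max(0,\,y-m-s+1)\bigr)\]
starting positions of free points. As a function of $m$, this has at most three linear parts. We keep the steps in a balanced search tree. Each step stores its current linear function, and each node stores the sum of these functions over its subtree. A priority queue holds the lengths at which a step passes to its next linear part or a triangle starts to satisfy $g>m$.

When $\Delta(x,y,g)$ starts to satisfy $g>m$, we replace $Y_m(i)$ by $\min(Y_m(i),y)$ for all $i<x$. By monotonicity, this deletes a range of consecutive steps, shortens at most one step, and creates at most one. So $\Oh(N)$ steps arise in total, and the tree undergoes $\Oh(N)$ updates. We retain all its versions by path copying.

A query finds the version for $m$ by binary search. It adds up the linear functions of the steps contained in $[0\dd z)$, and it applies the displayed formula to the step truncated at $z$, if there is one.
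\end{proof}

The next lemma allows us to spend logarithmic time per block of lengths, rather than per length.

\begin{lemma}\label{lem:sum}
Let $f$ be a tame function from an interval $M\subseteq[4k\dd8k)$ to $[0\dd8k]$. After preprocessing in $\Oh((N\tau+k/\tau)\log N)$ time, the sum of $\Phi_m(f(m))$ over any prefix of $M$ can be computed in $\Oh(\log n)$ time.
\end{lemma}
\begin{proof}
Let $f$ be $c$-tame. An integer is \emph{critical} if the tree of \cref{lem:sweep} is updated at this length, or if it equals $y-x$ for some $\Delta(x,y,g)\in\Tri$. We sort the $\Oh(N)$ critical integers. A piece $[m_1\dd m_2]$ of $f$ is \emph{quiet} if $[m_1-c\tau\dd m_2+c\tau]$ contains none of them. The other pieces contain $\Oh(N\tau)$ lengths in total, and we evaluate these one by one.

Consider a quiet piece. All its lengths use the same version of the tree and the same function $Y=Y_m$. Let $z_1$ and $z_2$ be the minimum and the maximum of $f$ on the piece, found by table lookup. Then $z_2-z_1\le c\tau$. As a function of $m$, the value $\Phi_m(z_1)$ is a linear function plus the term of one truncated step. We can therefore sum it over the piece in $\Oh(\log N)$ time. If $z_1=z_2$, we are done.

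Otherwise, let $y^*=Y(z_2-1)$, and let $x^*$ be the smallest $i$ with $Y(i)\ge z_1+m_1$, or $8k$ if there is none. Both are found in the tree. We claim that, for $i\in[z_1\dd z_2)$ and $m\in[m_1\dd m_2]$,
\[(i,i+m)\text{ is free}\iff i\ge x^*\ \text{ and }\ i+m\le y^*.\]
If the point is free, then $z_1+m_1\le i+m\le Y(i)\le y^*$, which gives both inequalities. Conversely, suppose that both hold but the point lies in some $\Delta(x,y,g)\in\Tri$. Then $x>i\ge z_1$ and $y<i+m<z_2+m_2$. From $i\ge x^*$ we get $y\ge Y(i)\ge z_1+m_1$. From $y<i+m\le Y(z_2-1)$ we get $x<z_2$. Hence $m_1-c\tau<y-x<m_2+c\tau$, which is impossible for a quiet piece.

By the claim,
\[\Phi_m(f(m))-\Phi_m(z_1)=\max\bigl(0,\ \min(f(m),\,y^*-m+1)-\max(z_1,x^*)\bigr).\]
\Cref{lem:tame} sums this expression over the piece in $\Oh(1)$ time.

There are $\Oh(k/\tau)$ pieces. We store the running total after each quiet piece and after each length in the other pieces. A query needs one stored total and at most one prefix of a quiet piece. That prefix is itself quiet and is handled as above.
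\end{proof}

We can now prove the main result.

\mainthm*
\begin{proof}
We apply \cref{fact:queries,lem:left,lem:short}, and then \cref{prp:repr} at every scale. Consider a cell $(G,d)$ in the base of a pyramid, where $G$ is given by $i\in[i_1\dd i_2]$, $j\in[j_1\dd j_2]$, and $m\in M$. Its admissible points of length $m$ are those with $f_1(m)\le i<f_2(m)$, where
\begin{align*}
f_1(m)&=\max\bigl(i_1,\ j_1-m,\ n-d-\Right(m)\bigr),\\
f_2(m)&=1+\min\bigl(i_2,\ j_2-m,\ \Left(m)-m\bigr).
\end{align*}
We clip both functions to $[0\dd8k]$ and then replace $f_2$ by $\max(f_1,f_2)$. They are tame and are computed in $\Oh(k/\tau)$ time. By \cref{lem:cells}, $G$ contains exactly $\Phi_m(f_2(m))-\Phi_m(f_1(m))$ seed points of length $m$. Two applications of \cref{lem:sum} give the number of seed points in $G$. A pyramid $(H,p,h)$ contributes $h$ times the total over its cells. Adding these contributions and the number of short seeds gives the number of all seeds.

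\textbf{Time complexity.}
At scale $k$ we have $N=\Oh(n^{3/4})$ and $N=\Oh(n/k)$. The time spent at this scale is therefore
\[\Oh\Bigl(\frac nk+n^{3/4}\log^2n+\frac k\tau\log\frac nk\Bigr).\]
We sum over the powers of two $k\in[\tau\dd n/4]$. The first terms add up to $\Oh(n/\tau)$, the second to $\Oh(n^{3/4}\log^3n)$, and the third to $\Oh(\frac n\tau\sum_{r\ge1}r2^{-r})$. The total is $\Oh(n/\tau)=\Oh(n/\log_\sigma n)$, and this also bounds the space.

\textbf{Queries.}
We store the short seeds in sorted order and the running totals over scales. A length $m\ge4\tau$ determines one scale. Let $(H,p,h)$ be a pyramid at this scale with $h>1$ and base lengths in $[m_0\dd m_0+p)$, and put $t=\lfloor(m-m_0)/p\rfloor$. The translates of $H$ with index below $t$ contain only points shorter than $m$, and those with index above $t$ contain only longer points. So counting the generated points of length at most $m$ reduces to at most one such query in the base. That query is answered by \cref{lem:sum} in $\Oh(\log n)$ time.

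In the same way, $\Oh(1)$ values of $\Phi$ give the number of seed points of length exactly $m$ that start before a given position $z$. To test a fragment of length $m$, we find its leftmost occurrence $i<m$ with one $\IPM$ query, and we reject if there is none. Otherwise, we compare the counts for $z=i$ and $z=i+1$. The $r$-th seed is found by binary search over $m$ and then over $z$. For $r=1$, this gives a shortest seed.
\end{proof}

\subsection{Further Results}\label{sec:further}
In this subsection we set $\tau=1$, so the scales cover all lengths from $4$ onwards. A shortest seed $S$ is never periodic, since otherwise its prefix of length $|S|-\per(S)$ would cover it and be a shorter seed. Hence we only need the regions with sparse anchors from \cref{lem:split}.

\begin{theorem}\label{thm:array}
Given a string $T$ of length $n$ over an integer alphabet of size $n^{\Oh(1)}$, we can compute a shortest seed of every prefix of $T$ in $\Oh(n\log n)$ total time.
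\end{theorem}
\begin{proof}
Let $\Seed[t]$ be the length of a shortest seed of $T[0\dd t)$. As in~\cite{Revisited}, we use the fact that this sequence is non-decreasing. To see this, let $S$ be a seed of $T[0\dd t+1)$. If $S$ occurs in $T[0\dd t)$, then it is a seed of that prefix. Otherwise, $T[0\dd t+1)$ has a period $s\le|S|$ by \cref{lem:criterion}(a), and $T[0\dd\min(s,t))$ is a seed of $T[0\dd t)$.

For each of the $\Oh(1)$ strings $T[i\dd i+m)$ with $i<m<4$, the prefixes that have it as a seed form an interval that starts at the end of its leftmost occurrence, or there are none. We find these intervals by binary search with a naive linear-time test. This handles all $t$ with $\Seed[t]<4$.

Next, starting from $m=4$ and the first unhandled $t$, we maintain a pair $(t,m)$ with $m\le\Seed[t]$. We test whether $T[0\dd t)$ has a seed point of length $m$ in one of the regions with sparse anchors computed for $T$. Given the invariant, this holds exactly when $m=\Seed[t]$. If so, we report the point and increment $t$. Otherwise, we increment $m$. There are at most $2n$ tests.

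Consider one such region $H$ at the current scale $k$, and apply the construction of \cref{lem:cells} to the text $T[0\dd t)$ and the region $H\cap\{j\le t\}$. Which points are stuck at a middle shift $d$ depends only on $T[d\dd d+24k)$. So we can use the triangles computed for $T$, adding those of $d$ once $t\ge d+24k$. We delete $\Delta(x,y,g)$ once $m\ge g$. This makes $\Oh(n/k)$ changes at scale $k$.

For each $x\in[0\dd16k]$, we keep the values $y$ of the current triangles with first parameter $x$ in a balanced tree. After each change, we recompute all values $Y_m(i)-i$ and build a tree of maxima over them. A change takes $\Oh(k+\log n)$ time, so all changes at all scales take $\Oh(n\log n)$ time.

The cells for $T[0\dd t)$ depend on only $\Oh(1)$ shifts near the two ends of this prefix, with $y_d$ replaced by $\min(y_d,t-d)$. We find them afresh for each test, by binary search in the list of shifts. In a cell $(G,d)$, the points of length $m$ with $j\le\Left(m)$ form an interval of starting positions. The remaining condition, $\per(T[i+d\dd t))\le m$, is monotone in $i$ and is void for $d=\infty$. So it suffices to check it for the largest $i$ in the interval with $Y_m(i)-i\ge m$. The tree of maxima and \cref{fact:queries} do this in $\Oh(\log n)$ time.
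\end{proof}

A \emph{straight-line program} is a grammar with rules $X\to a$ and $X\to YZ$ that generates a single string, possibly of exponential length. For fragments of such a string, basic queries, smallest periods, and pattern matching are computable in polynomial time~\cite{PILLAR,Lif}. We also use Lenstra's theorem~\cite{Lenstra}: the feasibility of an integer linear program with a fixed number of variables is decidable in polynomial time.

\begin{lemma}\label{lem:admissible}
Let $T$ be given by a straight-line program. Let $(G,d)$ be a cell such that $d=\infty$, or $d\ge0$ and $j+d\le n$ on $G$. We can decide in polynomial time whether the cell has an admissible point.
\end{lemma}
\begin{proof}
\textbf{One condition.}
We first show how to decide whether a region contains a point with $j\le\Left(m)$. This settles the case $d=\infty$. The first point of length $m$ in the region has $i=\max(i_1,j_1-m)$, where $i_1,j_1$ are the lower bounds on $i,j$. This splits the lengths into two intervals. On the one where $j=j_1$, it suffices to test the largest length. On the other, say $[m_1\dd m_2]$, we have $i=i_1$. By the definition of $\Left$, some length there succeeds if and only if $m_1$ succeeds or $T[0\dd i_1)$ has an occurrence in $(m_1\dd m_2]$. This is an instance of pattern matching.

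\textbf{Two conditions.}
For finite $d$, put $i'=n-d-j\ge0$. The conditions are
\[\text{(L)}\quad i+m\le\Left(m),\qquad\qquad\text{(R)}\quad i'+m\le\Right(m).\]
Reversing the text exchanges them and maps regions to regions, so (R) alone can also be decided on any region. If $i$ is fixed, then (R) is the constraint $m\ge\per(T[i+d\dd n))$, and one condition remains. The same holds symmetrically if $i'$ is fixed. This handles $i\le1$ and $i'\le1$. We split the other points into $\Oh(\log^2n)$ regions with $i\in[2\ell\dd4\ell)$ and $i'\in[2\ell'\dd4\ell')$, for powers of two $\ell,\ell'$. By symmetry, assume that $\ell\ge\ell'$.

Now $m=n-d-i-i'$ ranges over an interval $[m_1\dd m_2]$ of size $\Oh(\ell)$. If $s\le m$ and $E(s)\ge j$, then $E(s)-s\ge i\ge2\ell$. So (L) holds if and only if $j\le\Left(m_1)$ or the point lies in a \emph{wedge} $\{m\ge s,\ j\le E(s)\}$, for an occurrence $s\in[m_1\dd m_2]$ of $T[0\dd2\ell)$. The first alternative defines a region, on which we test (R); the value $\Left(m_1)$ is found by binary search. By \cref{lem:progressions}, the wedges form $\Oh(1)$ progressions, which we treat one at a time.
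\begin{itemize}
\item If the difference is $(\pi,0)$, then the first wedge contains the others. We test (R) on it.
\item Suppose that the difference is $(\pi,\pi)$ with $\pi\ge\ell'$. For each $j$, only the first wedge with $E(s)\ge j$ matters. Since $j$ lies in an interval of size $2\ell'$, this leaves $\Oh(1)$ wedges, and we test (R) on each.
\item Suppose that the difference is $(\pi,\pi)$ with $\pi<\ell'$. Write $E(s)=s+e$, and let $s_1,s_2$ be the first and the last value of $s$. A point lies in some wedge exactly when $[j-e\dd m]$ contains one of the values $s$. This is impossible for $i>e$. For $i\le e-\pi$, the interval has more than $\pi$ elements, so the condition is equivalent to $m\ge s_1$ and $j\le s_2+e$. We test (R) on this region. For $e-\pi<i\le e$, the length $m$ ranges over an interval of size $\Oh(\ell')$. There (R) is also described by one inequality and $\Oh(1)$ progressions of wedges. For each of these alternatives, we solve an integer program whose variables are $i$, $j$, and the indices of at most two wedges.\qedhere
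\end{itemize}
\end{proof}

\begin{theorem}\label{thm:slp}
Given a straight-line program with $r$ rules that generates $T$, we can compute the endpoints of a shortest seed of $T$ in time polynomial in $r$.
\end{theorem}
\begin{proof}
Note that $\log n\le r$. For each rule $X\to YZ$, we mark the boundary between $Y$ and $Z$ in one occurrence of $X$ in the derivation of $T$. Every substring of length at least two has an occurrence that crosses a marked boundary. In particular, we can list the $\Oh(r)$ distinct substrings of length $5$. Together with the two ends of $T$, they determine the seeds shorter than $4$.

Consider a scale $k$ and a region with a sparse anchor. If $d$ is a middle shift and $T[d\dd d+24k)=T[d'\dd d'+24k)$, then $d'$ is a middle shift as well, and the same points are stuck at both. So in \cref{lem:cells} it suffices to use the $\Oh(r)$ middle shifts within distance $24k$ of a marked boundary. Their triangles, and the cells, are computed with $\Oh(r)$ basic queries.

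We cut each cell along the sides of all triangles into $\Oh(r^3)$ regions and keep those that consist of free points. A finite shift of a cell is active on its region, so \cref{lem:admissible} applies and decides which of these regions contain a seed point. Binary search over an added upper bound on $m$, and then on $i$, finds a shortest one. We return the best result over the $\Oh(\log n)$ scales.
\end{proof}

\end{document}
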